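# Real rational quintics and six points in the affine plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cremona transformation centred at the six nodes of a rational plane quintic turns the curve into a line. We use it to give an elementary proof of the isotopy classification of real nodal rational quintics, due to Itenberg, Mikhalkin and Rau.

## 1. Introduction

### 1.1. Hilbert's 16th problem for rational curves

The first part of Hilbert's 16th problem asks how a smooth real curve of given degree can lie in $\mathbb{RP}^2$. It has a counterpart for curves parametrized by three real binary forms. A generic curve $C$ of this kind is nodal. A node is *hyperbolic* if two real branches cross there, *elliptic* if it is an isolated real point, and *imaginary* if it is not real. Let $h,e,c$ be the numbers of these nodes. Then $\mathbb RC$ consists of an immersed circle $K$ and $e$ isolated points.

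**Problem 1.1.** List, up to homeomorphism, the pairs $(\mathbb{RP}^2,\mathbb RC)$ for nodal rational curves $C$ of a given degree.

These classes are called *isotopy types*. In degree 5 we have $h+e+c=6$. The circle $K$ is then non-contractible, so its *faces* (the components of its complement) are discs.

### 1.2. Earlier work and the method

For quartics, the quadratic transformation centred at the nodes reduces the problem to a conic and three lines; see D'Mello [DM] and the remark of D'Mello and Viro in [IMR].

Quintics were classified by Itenberg, Mikhalkin and Rau [IMR]. They draw up candidates using Rokhlin's complex orientation formula, Fiedler's alternation rule and Kharlamov's rigid isotopy classification of smooth quintics. They exclude some candidates by Bézout's theorem and construct the others, partly by patchworking. Jaramillo Puentes [JP] later obtained the finer classification up to rigid isotopy, using dessins of trigonal curves.

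We follow the method for quartics instead, and need none of those three results, nor patchworking or dessins. A Cremona transformation replaces a quintic with real nodes by six points in the affine plane. The nodes are hyperbolic or elliptic according as the conics through five of the points are hyperbolas or ellipses. This leaves room for at most 46 types with $h=6$. Perturbations of lines and conics give 46 types, so no individual candidate has to be excluded. Elliptic nodes arise by shrinking loops.

The smoothing diagrams, the arrangements of Section 2.2 and the names $\mathsf A,\dots,\mathsf E$ are taken from [IMR].

### 1.3. The classification in degree 5

Orient $K$, resolve each crossing in accordance with the orientation, and join the two resulting arcs by a short edge. Replace each elliptic node by a small oval. The result is the *smoothing diagram*, with a pseudoline $J$, $l-1$ ovals and $h$ edges. The diagram and the isotopy type determine each other.

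We regard the diagram as a graph with root $J$. If no ovals are nested, we cut along $J$ and draw it in a disc whose opposite boundary points are identified, with the ovals as vertices. Subtrees always contain the root. Three kinds of notation are needed.

**Trees.** A *leg* is a tree of empty ovals attached to $J$ by one edge. The leg $(a)$ is a chain of $a$ ovals. The leg $[a,b]$ is an oval carrying two chains, of $a$ and $b$ ovals. The leg $Y$ is $[1,1]$ with an extra oval inserted in its edge to $J$. We denote a tree by the list of its legs, or by $\emptyset$.

Let $U_7$ consist of six ovals joined in a regular hexagon, three alternate ones being joined radially to the boundary. For $c=0$, a list of legs denotes the subtree of $U_7$ with these legs. For $c>0$, the legs are attached in the written order within one half of the boundary circle. In both cases the $e$ isolated ovals lie outside all other ovals.

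**Subdiagrams of $U_5$.** Mark the boundary at equal distances by $\mathbb Z/14$. The diagram $U_5$ has a central oval $P$ joined to three ovals $N_0,N_+,N_-$. These are joined to the boundary at $\{-2,0,2\}$, $\{3,6\}$ and $\{-3,-6\}$, respectively. Name these seven edges by their endpoints, and put
$$\mathsf A=\{0,\pm2\},\qquad \mathsf B=\{3,\pm6,PN_+,PN_-\},\qquad \mathsf C=\{-2,3,\pm6,PN_0,PN_-\},$$
$$\mathsf D=\{\pm3,\pm6\},\qquad \mathsf E=\{0,\pm6,PN_0,PN_+,PN_-\}.$$
An *extension* of one of these subgraphs adds edges of $U_5$, possibly none, which form a subtree once the subgraph is contracted to the root. We keep $e$ of the unused ovals as isolated ovals.

**Words.** A word in $1,2,3,4$ describes five strands running along a Möbius band in $\mathbb{RP}^2$. The letter $k$ is a crossing of levels $k$ and $k+1$, and the band closes up by joining level $k$ to level $6-k$. After smoothing, level 3 is $J$, levels 2 and 4 form an outer oval, and levels 1 and 5 form an inner oval. If neither 1 nor 4 occurs, the inner oval stands for an elliptic node.

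**Theorem 1.2** ([IMR]). *Table 1 is a complete list, without repetitions, of the isotopy types of real nodal rational quintics.*

| $c$ | $l$ | Diagrams ($a,b,d\ge1$) | Number |
|---|---|---|---|
| 0 | 7 | All subtrees of $U_7$: $\emptyset$; $(a)$, $a\le6$; $(a)(b)$, $b\le2$, $b\le a\le4$; $(a)(b)(d)$, $d\le b\le a\le2$; $[a,b]$, $b\le a$, $a+b\le5$; $[a,1]\,(b)$, $a+b\le4$; $[1,1]\,(a)(1)$, $a\le2$ | 32 |
| 0 | 5 | All extensions of $\mathsf A,\mathsf B,\mathsf C,\mathsf D,\mathsf E$, up to the reflection $k\mapsto-k$ | $24+5+1+10+1$ |
| 0 | 3 | 124141, 124124, 131313, 134133, 132413, 132132, 212221, 212321, 212222, 222422, 212332, 223321, 232321; 22222, 22332, 23232 | 16 |
| 2 | 5 | $\emptyset$, $(1)$, $(2)$, $(1)(1)$, $(3)$, $(2)(1)$, $[1,1]$, $(1)(1)(1)$, $(4)$, $(3)(1)$, $(2)(2)$, $[2,1]$, $Y$, $[1,1]\,(1)$, $(2)(1)(1)$, $(1)(2)(1)$ | 16 |
| 2 | 3 | $\mathsf A$, $\mathsf A\cup\{3\}$, $\mathsf A\cup\{6\}$, $\mathsf D$; the words 222, 2122, 2221, 2111, 2121 | 9 |
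| 4 | 3 | $\emptyset$, $(1)$, $(2)$, $(1)(1)$; the words 2, 21 | 6 |
| 6 | 1 | $\emptyset$ | 1 |

*Table 1.*

**Remark 1.3.** The 121 types are distributed as follows.

| $(c,l)$ | $e=0$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $(0,7)$ | 9 | 9 | 6 | 4 | 2 | 1 | 1 |
| $(0,5)$ | 24 | 12 | 4 | 1 | | | |
| $(0,3)$ | 13 | 3 | | | | | |
| $(2,5)$ | 8 | 4 | 2 | 1 | 1 | | |
| $(2,3)$ | 7 | 2 | | | | | |
| $(4,3)$ | 3 | 2 | 1 | | | | |
| $(6,1)$ | 1 | | | | | | |

These numbers agree with those of [IMR], where the list is given in pictures. Our proof does not refer to those pictures.

Sections 2 and 3 prepare the proof. Section 4 shows that every quintic appears in Table 1, and Section 5 completes the constructions.

## 2. Diagrams and small perturbations

### 2.1. Loops and cores

A *loop* is a face of $K$ with a single corner. To *remove* it is to perform the first Reidemeister move. To *shrink* a loop containing no isolated points is to replace it by an isolated point, that is, to delete its edge from the diagram. Shrinking loops for as long as possible gives the *core* of the curve.

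The following facts about the rows with $c=0$ can be read from Table 1.

- These rows are closed under shrinking loops.
- In each diagram, one face contains all isolated points and surrounds all loops.
- The 46 diagrams with $h=6$ have 17 cores. The cores $\emptyset,\mathsf A,\mathsf D$ occur $9,12,6$ times. The cores $\mathsf B$, 22222, 22332, 23232 occur $4,2,2,1$ times. The other ten diagrams have no loops.

**Proposition 2.1.** *The entries of Table 1 describe 121 distinct types.*

*Proof.* A subtree of $U_7$ consists of at most three disjoint arcs of the hexagon, each joined once to $J$. This gives the listed symbols. Each symbol determines the diagram. Indeed, every leg except $[a,b]$ with $a\ne b$ is mirror symmetric, and a subtree containing such a leg is determined by its symbol up to the symmetries of $U_7$. The spanning trees with one, two and three legs form $3$, $4$ and $2$ orbits.

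Distinct symbols give distinct rooted trees, except for $(2)(1)(1)$ and $(1)(2)(1)$ when $c=2$. These differ in their middle leg.

A homeomorphism between two extensions induces a symmetry of their core. The only non-trivial symmetry of $\mathsf A$ or $\mathsf D$ is $k\mapsto-k$, and $\mathsf B$ has none. The edges from the core to the unused ovals start on different sides of one face. The shapes of the trees hanging on these sides determine the extension up to the reflection.

Given a word, append a copy with each $k$ replaced by $5-k$, and read the result cyclically. This is what one sees on going round the outer oval. Between consecutive letters 2, record the number of 3's, with the number of 1's as a subscript. Up to rotation and reversal, this sequence is an invariant. For the words of length six its values are, in order,
$$(1_5),\ (0_1,2_3),\ (0,0,3_3),\ (0_1,0,3_2),\ (1_1,1_1,1_1),\ (0,1_1,2_1,1),\ (0_1,0,0,4_1),$$
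$$(0_1,1,2_1,1),\ (0_1,0,0,0,5),\ (0,0,0,0,5_1),\ (0_1,2,2,0,1),\ (0,2,2_1,0,1),\ (1,1,1_1,1,1).$$
They are all different, and the same invariant separates the shorter words. ∎

### 2.2. Small perturbations

**Theorem 2.2** (Brusotti [B]). *Let a real plane curve, possibly reducible, have only nodes as singularities. Any conjugation-invariant set of nodes can be smoothed by a small real perturbation which keeps the other nodes. The smoothing of each real node can be prescribed.*

**Proposition 2.3** (cf. [IMR]). *The 46 listed types with $h=6$ are realized.*

*Proof.* Take the side lines of a triangle, oriented counterclockwise, and a clockwise circle crossing each side twice. The smoothing diagram is $U_7$.

Next, number the side lines of a regular pentagon $1,\dots,5$. Orient $1,3,5$ counterclockwise and $2,4$ clockwise, and write $ij$ for the crossing of lines $i$ and $j$. The smoothing has four ovals:
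$$P=(23,34,24),\quad N_0=(14,15,25,24),\quad N_+=(34,35,45),\quad N_-=(12,13,23).$$
The pseudoline passes $15,12,25,35,13,14,45$. Its edges change side at every step except $25,35$ and $13,14$. They therefore end at $0,-6,2,3,-3,-2,6$, and the diagram is $U_5$.

Finally, the words 1324132413 and 2123243212 reverse the order of the strands. They describe arrangements of five pseudolines, and any arrangement of at most eight pseudolines can be straightened [GP]. The first six words of Table 1 are subwords of the former, and the next seven are subwords of the latter.

For each of the 46 diagrams, use Theorem 2.2 to smooth the crossings which it omits. The result is a single immersed circle. This need only be traced for the cores, since attaching trees does not change the number of circles. The quintic is therefore irreducible. It has six nodes, so it is rational. ∎

## 3. Quintics and sextuples of points

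### 3.1. The Cremona transformation

Call six points *generic* if no three are collinear and they do not lie on a conic. We use Schläfli's double six in the following form [D, Chapter 9]. On the blow-up of a generic sextuple, the six conics through five of the points become disjoint exceptional curves. Contracting them gives a second plane with a generic sextuple, and the construction is symmetric in the two planes. The lines of either plane correspond to the quintics of the other which are double at the six points.

**Proposition 3.1.** *Let $q=(q_1,\dots,q_6)$ be a generic sextuple invariant under conjugation, and let $E_i$ be the conic through its points other than $q_i$. Let $\ell$ be a real line which misses the points and is transverse to the conics. Blowing up the $q_i$ and contracting each $E_i$ to a point $p_i$ turns $\ell$ into a nodal rational quintic with nodes $p_i$. Every real nodal rational quintic arises in this way.*

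*The node $p_i$ is real exactly when $q_i$ is real. It is then hyperbolic exactly when $E_i\cap\ell$ is real.*

*Proof.* The two points of $E_i\cap\ell$ give the two branches at $p_i$, and no other singularities appear. Conversely, the nodes of an irreducible quintic are generic by Bézout's theorem, since $3\cdot2>5$ and $6\cdot2>10$. The transform of the quintic misses the six conics through five nodes and meets each exceptional curve in two distinct points. So it becomes a line as described. All steps commute with conjugation. ∎

Until Section 4.3 we assume $c=0$ and take $\ell$ to be the line at infinity. A *chamber* is a connected component of the space of generic sextuples in $(\mathbb R^2)^6$.

Along a path in a chamber, the quintic moves by an isotopy until some $E_i$ becomes a parabola. There it acquires a cusp, with local model $y^2=x^2(x+t)$: a loop shrinks to an isolated point, or conversely. On a generic path this happens to one conic at a time, because $E_i$ and $E_j$ vary independently when their four common points are fixed. Hence *the core is constant on each chamber*.

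### 3.2. Ends of hyperbolas

Suppose that no $E_i$ is a parabola. Each hyperbola $E_i$ has four *ends* on the circle of directions. Exactly one of its branches, the *odd* one, carries an odd number of the points $q_j$. The *cone* of $E_i$ is the open angle, less than $\pi$, between the ends of that branch.

Label each end by its conic, by the parity of its branch, and as the first or second end of that branch in counterclockwise order. The *code* of $q$ is the cyclic order of the labelled ends. Since ends come in opposite pairs, the code is determined by its restrictions to pairs of hyperbolas.

**Lemma 3.2.** *The code determines $(\mathbb{RP}^2,K)$. If the cone of $E_j$ contains no end, then the corresponding interval of $\ell$ bounds a loop, and erasing $E_j$ from the code removes that loop.*

*Proof.* In the blown-up real plane, take a regular neighbourhood of the union of $\ell$ and the hyperbolas. It is a Möbius band around $\ell$ with one strip attached for each branch. The strip makes a half-twist at each $q_k$ on the branch. So the code determines the neighbourhood with its curves. Contracting the hyperbolas gives a neighbourhood of $K$, and it remains only to glue in discs.

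If the cone of $E_j$ contains no end, the even strip is untwisted and has adjacent feet. It therefore bounds a face with one corner. The odd strip is attached directly opposite. The two strips, this face and the piece of the Möbius band between them contract to a rectangle crossed by an arc with one loop. Erasing the strips replaces this by a rectangle crossed by a simple arc. ∎

The last argument uses only the code, so it can be iterated.

### 3.3. Conics through a convex quadrilateral

Call the index $i$ *convex* if the five points on $E_i$ form a convex pentagon. This depends only on the chamber. For any other index, $E_i$ is a hyperbola.

Let $i$ be convex and $E_i$ a hyperbola. All five points lie on one branch, since three points on one branch and one on the other are never in convex position. Projection along any direction $u$ in the cone orders the points as they lie on this branch. The side of the pentagon joining the first and last points is the *gap* of $E_i$. It is the only side through which a ray in direction $u$ can leave the pentagon.

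Given a convex quadrilateral, take its diagonals as coordinate axes. Scale each axis so that the coordinates of its two vertices have product $-1$. The conics through the vertices, apart from $xy=0$, are then
$$F_s(x,y)=x^2+2sxy+y^2+\mu x+\nu y=1,\tag{1}$$
with $\mu,\nu$ fixed. A smooth member is an ellipse for $|s|<1$, a parabola for $|s|=1$, and a hyperbola for $|s|>1$.

The ends depend only on $s$. For $s>1$ they lie in the quadrants $xy<0$, symmetrically about the line $y=-x$, and move away from that line as $s$ grows. For $s<-1$ the picture is reflected in an axis.

**Lemma 3.3.** *Let $q,q'$ lie in one chamber and have no parabolas. Suppose that each convex index giving a hyperbola for $q$ gives a hyperbola with the same gap for $q'$. Then $K(q)$ is obtained from $K(q')$ by successively removing loops. In particular, if $q$ has six hyperbolas, the two types coincide.*

*Proof.* Let $I$ index the hyperbolas of $q$. We first show that the two codes agree on each pair $i,j\in I$. If neither index is convex, both conics remain hyperbolas throughout the chamber. Their ends never meet, since they already have four common finite points.

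Otherwise these four points are in convex position, and the conics have parameters $s_i,s_j$ in (1). The order of the eight labelled ends is determined by the signs of $s_i$, $s_j$, $s_i-s_j$, and by which of the rays $(\pm1,\pm1)$ bisects each cone. The sign of $s_i-s_j$ is constant on the chamber. For a non-convex index, the sign of $s$ and the ray are constant by continuity. For a convex index they are determined by the gap: the ray crosses the side joining the first and last of the four vertices on the branch. So the codes agree on $I$.

Now let $j\notin I$ give a hyperbola for $q'$, and suppose that its cone contains an end of $E_k$. Up to reflection, this means $1<s_k<s_j$. If $k$ were in $I$, these inequalities would also hold for $q$, where $E_j$ is an ellipse. Thus $k\notin I$. In particular $k$ is convex, and its cone is narrower than that of $E_j$. We can therefore erase the hyperbolas outside $I$ by Lemma 3.2, starting with the narrowest cone. ∎

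Let $j,k$ both be convex. Each side of their common quadrilateral lies in one quadrant. Say that $E_k$ *dominates* $E_j$ over this side if $F_{s_k}<F_{s_j}$ in that quadrant. Each of the two conics dominates over a pair of opposite sides.

**Lemma 3.4.** *The point $q_k$ is inside $E_k$ if and only if $E_k$ dominates over the side beyond which $q_k$ lies. If $E_j$ is a hyperbola whose cone lies in a quadrant where $E_k$ dominates, then $E_k$ is a hyperbola whose cone strictly contains that of $E_j$.*

*Proof.* The inside of $E_k$ is $\{F_{s_k}<1\}$, and $F_{s_j}(q_k)=1$. This proves the first claim. In the second, $s_k/s_j>1$. The ray from the origin bisecting the cone of $E_j$ stays inside $E_j$, hence inside $E_k$. So it also bisects the cone of $E_k$. ∎

### 3.4. Chambers

The *order type* of a sextuple with no three collinear points is the list of orientations of its triples, up to renumbering and a common change of sign. There are 16 order types of six points [AAK]. The deformation argument below is essentially that of Finashin and Zabun [FZ, Section 2].

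**Lemma 3.5.** *A chamber is determined by the orientations of the triples and by whether $q_6$ is inside $E_6$. Up to renumbering and affine maps, each order type gives one chamber, with one exception. If $q_6$ lies outside a convex pentagon $q_1\dots q_5$ and sees four of its sides, there are at most two chambers.*

*Proof.* Take two sextuples with the same orientations and pass to the vectors $v_i=(q_i,1)$. Using $GL_3^+(\mathbb R)$ and positive rescalings, make their first four vectors agree. Then move $v_5$ to its target along a segment.

During this motion, the ten lines through pairs of the first five points and the conic $E_6$ acquire no new multiple points or tangencies. So $v_6$ can be carried along in its region. It arrives in the convex cell of the ten lines which contains its target. The five arcs of $E_6$ lie in different cells, so $E_6$ cuts this cell into at most two pieces. Thus $v_6$ reaches its target, and it has to cross $E_6$ only if it is on the wrong side.

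The signs of the determinants stay fixed. Hence there is always a linear form positive on all six vectors, and by convexity it can be chosen continuously. It turns our path into a path of affine sextuples.

It follows that two chambers can share their orientations only if these are realized on a smooth conic. The points are then in convex position, or are split $4+2$, $3+3$ or $5+1$ between the branches of a hyperbola. The two chambers differ in the sign of the $6\times6$ determinant of quadratic monomials in the $v_i$. This sign is preserved by affine maps and reversed by odd permutations. In the first three cases, the order type has a mirror symmetry consisting of three transpositions, which exchanges the chambers. The case $5+1$ is the stated exception. ∎

## 4. Restrictions

### 4.1. Six hyperbolic nodes

**Proposition 4.1.** *There are at most 46 types with $h=6$.*

*Proof.* By Lemma 3.3, it suffices to count the possible gaps in each chamber, up to its symmetries.

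Suppose that $q_1\dots q_5$ is a convex pentagon. If $q_6$ is inside it, then it lies in the centre of the pentagram, in a spike, or in a triangle along a side. If $q_6$ is outside, it sees one, two, three or four sides. One side gives a convex hexagon. Two sides give a pentagon with an interior point again. Three sides give two order types, according as the line from $q_6$ to the hidden vertex crosses the middle visible side or another one. Four sides give one order type.

So seven order types have a convex index. Each of the other nine gives one isotopy type.

**One convex index.** If $q_6$ is in the centre, the five gaps are equivalent under rotation. This gives one type.

A gap and the lines of its two neighbouring sides bound a triangle containing the pentagon. No point sees all three sides of this triangle. So if $q_6$ sees three sides, only four gaps are possible. This gives at most four types for the asymmetric order type and two for the symmetric one.

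If $q_6$ sees four sides, three gaps are possible. In the chamber where $q_6$ is outside $E_6$, they give at most two types, by symmetry. In the other chamber $E_6$ is always a hyperbola, since a point inside an ellipse or parabola sees at most one side of an inscribed pentagon. That chamber gives one type.

For the remaining chambers, write $j{:}ab$ if $E_j$ is a hyperbola with gap $q_aq_b$. An arrow means that the first statement implies the second, and that the first cone is strictly contained in the second.

**The spike chamber.** Let $q_6$ be in the spike at $q_1$. The convex indices are 1 and 6. The point $q_6$ is inside $E_6$ and beyond the side 52 of the quadrilateral 2345. So $E_6$ dominates over 52 and 34, and $E_1$ over 23 and 45. Lemma 3.4 gives
$$6{:}23\to1{:}23,\quad 6{:}45\to1{:}45,\quad 1{:}34\to6{:}34,\quad 1{:}62\to6{:}12,\quad 1{:}56\to6{:}51.\tag{2}$$
To identify the gap in the fourth arrow, project along a direction common to both cones. The points of $E_1$ come in the order $2,3,4,5,6$. The interior point 6 cannot be extreme among all six, so 1 comes last. The fifth arrow is symmetric.

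Regard the arrows as using an edge between 1 and 6. Regard each remaining possibility, namely $6{:}12$, $6{:}34$, $6{:}51$, $1{:}23$, $1{:}45$, as an edge to a root. We obtain a graph $G$. Since cones grow along arrows, the following holds.

$(*)$ *The convex indices giving hyperbolas form a subtree of $G$, and the gap of each is determined by its path to the root.*

The graph has 11 spanning trees, one of them mirror symmetric. They give at most six types.

**The side chamber.** Let $q_6$ be in the triangle along the side 12. The convex indices are $1,2,6$. Both (2) and its image under $1\leftrightarrow2$, $3\leftrightarrow5$ hold. The remaining possibilities are $6{:}12$, $1{:}23$, $1{:}45$, $2{:}51$, $2{:}34$. So $(*)$ holds for the path $1,6,2$, whose vertices are joined to the root by two, one and two edges. There are 21 spanning trees, three of them symmetric. They give at most twelve types.

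**The hexagon chamber.** Number the points cyclically. By Lemma 3.4, for two consecutive indices exactly one point $q_i$ is inside its conic $E_i$ (cf. [FZ]). Take these to be the points with odd indices. The dihedral renumberings preserving parity, combined with a reflection when necessary, preserve the chamber.

On the quadrilateral 3456, the conic $E_1$ dominates over 63 and 45, and $E_2$ over 34 and 56. Hence
$$1{:}34\to2{:}34,\qquad 1{:}56\to2{:}56,\qquad 2{:}45\to1{:}45,$$
$$2{:}61\to1{:}62,\qquad 2{:}13\to1{:}23\ \text{ or }\ 3{:}12.$$

For the last two arrows, project along a direction in the cone of $E_2$. If the gap is 61, the order is $1,3,4,5,6$. Since $E_1$ has gap 62 or 23, the point 2 precedes 3 or follows 6. The latter would give a linear function with two local minima, at 1 and 3, on a convex hexagon. So $1{:}62$ holds.

If the gap is 13, the order is $3,4,5,6,1$, and the cone lies in those of both $E_1$ and $E_3$. Thus 2 lies neither between 3 and 6 nor between 4 and 1. If it is last, we take the arrow to $1{:}23$. If it is first, we take the arrow to $3{:}12$.

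These arrows and their symmetric images leave only $1{:}62$, $3{:}24$, $5{:}46$. So $(*)$ holds for the graph of $U_7$, which has nine orbits of spanning trees.

The total is $9+1+(4+2)+(2+1)+6+12+9=46$. ∎

By Proposition 2.3, every bound in this proof is attained. Moreover, 17 cores occur, and there are at most 17 chambers up to equivalence. This gives the following.

**Corollary 4.2.** *The types with $h=6$ are exactly the listed ones. Up to equivalence, chambers correspond bijectively to cores. The spike, side and hexagon chambers correspond to $\mathsf D$, $\mathsf A$ and $\emptyset$. In these three chambers every spanning tree of $G$ occurs, and inequivalent spanning trees give different types.*

### 4.2. Elliptic nodes

**Proposition 4.3.** *Every type with $c=0$ appears in Table 1.*

*Proof.* Let $q$ give a curve with $e>0$. Its chamber contains a sextuple $q'$ with six hyperbolas which has all the gaps of $q$. If there is only one convex index, there is no gap to preserve. Otherwise, extend the subtree in $(*)$ to a spanning tree and use Corollary 4.2. By Lemma 3.3, $K(q)$ is the immersed circle of a listed diagram.

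To locate the isolated points, follow a generic path from $q'$ to $q$. The initial curve is listed, and shrinking a loop keeps it listed. Suppose that an isolated point of a listed curve turns into a loop. The new immersed circle is that of a listed diagram, by the preceding paragraph. The other isolated points lie in the face surrounding the new loop. By Section 2.1, this is also where they lie in that diagram. ∎

### 4.3. Imaginary nodes

Let $c=2$. Choose coordinates in which the two imaginary points of $q$ are the circular points of the Euclidean plane. Then $E_1,\dots,E_4$ are the circles through triples of $q_1,\dots,q_4$. Compactify this plane by one point $\omega$, so that $\ell$ becomes a fifth circle, passing through $\omega$.

The projective plane is the blow-up of this sphere at $\omega$, and we may perform that blow-up last. Blowing up $q_1,\dots,q_4$ and contracting $E_1,\dots,E_4$ gives a closed surface of Euler characteristic $2-4+4$, hence a sphere. Let $K'$ be the image of $\ell$ in it. When $\omega$ is blown up, $K'$ becomes $K$, and the circle of its smoothing which contains $\omega$ becomes $J$.

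Sending $q_4$ to infinity turns the $E_i$ into the side lines and circumcircle of a triangle. So their arrangement is topologically unique, and its regions have at most three sides. Let $\Omega$ be a disc bounded by $\ell$ which contains at most two of the $q_i$. Each $E_i$ meets $\Omega$ in at most one chord.

**No point in $\Omega$.** The chords are disjoint and cut $\Omega$ into pieces. After contraction, the pieces become empty discs bounded by the circles of the smoothing. Their adjacency tree has at most four edges and valences at most three. It is therefore a path, a star with three rays, or such a star with one ray lengthened. The point $\omega$ selects a root and a starting point on its boundary. All edges leave that boundary on the same side. The resulting rooted trees are the sixteen in Table 1.

In the other two cases we use a standard fact, easily checked by drawing. Each of the Gauss words 123123 and 13412432 belongs to just one spherical curve. These are the usual shadows of the trefoil and the figure-eight knot.

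**One point $q_4$ in $\Omega$.** The chords of $E_1,E_2,E_3$ cross at $q_4$. If $E_4$ misses $\ell$, then $K'$ is the trefoil shadow. The picture is topologically the same as for a small disc around $q_4$, so it has a symmetry permuting $1,2,3$ cyclically. Hence $p_4$ lies in a triangular face. If $E_4$ meets $\ell$, its chord is disjoint from the others and gives a loop. Pushing $\ell$ across this chord shrinks the loop to $p_4$, so the loop points into a triangular face.

The smoothing of the trefoil consists of two circles joined by three edges. Let $S$ be the circle bounding the triangle just found. If $\omega\in S$, we get $\mathsf A$, $\mathsf A\cup\{3\}$ or $\mathsf A\cup\{6\}$. If $\omega$ is on the other circle, we get 222, 2122 or 2221. If it is on the loop, we get 2111.

**Two points $q_1,q_2$ in $\Omega$.** The chords of $E_1,E_2$ are disjoint, those of $E_3,E_4$ cross twice, and all other pairs cross once. So $K'$ is the figure-eight shadow. Its smoothing has three parallel circles, the middle one joined alternately to the other two. We get $\mathsf D$ if $\omega$ is on the middle circle, and 2121 otherwise.

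Finally, let $c\ge4$, so that $h+e\le2$. No edge joins a component of the smoothing to itself, since in the disc cut along $J$ the arcs at its ends would run in opposite directions. Each resolution changes the number of circles by one. For $h\le2$ these facts force the diagram of $K$ to be a tree. The last two rows of Table 1 contain all such diagrams.

## 5. Constructions

### 5.1. Elliptic nodes

Let $c=0$ and $e>0$. Four of the chambers with one convex index contain a sextuple for which $E_6$ is a circle. For the central one, use a regular pentagon. For the other three, draw five secants from an outside point $q_6$ and choose the near or far intersection on each. By Corollary 4.2 and Proposition 4.3, these curves realize $\mathsf B$, 22222, 22332 and 23232.

A *tail* is a chain of ovals attached at one end to the rest of a diagram.

**Lemma 5.1.** *Take a bounded sequence of sextuples in a chamber with $m+n$ convex indices. Suppose that $m$ of the corresponding conics tend to a parabola $\Pi$, and the other $n\ge0$ tend to a parabola $\Pi'$ with a non-parallel axis. Then the chamber contains a curve with $m+n$ elliptic nodes on which two separate tails can be grown, independently, to any lengths $a\le m$ and $b\le n$.*

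*Proof.* Fix a sextuple far along the sequence and move $\ell$. Near the point where $\Pi$ touches $\ell$, the first $m$ conics are disjoint convex arcs, since they meet only at the $q_i$. The same holds for $\Pi'$.

Parametrize nearby lines by their heights at these two points. The lines tangent to the conics form $m$ disjoint arcs close to one coordinate axis and $n$ disjoint arcs close to the other. These arcs make a grid. Each step across the grid adds or removes the innermost of a nest of intervals on $\ell$, and thus a loop at the end of one tail. ∎

**Extensions of $\mathsf A$ and $\mathsf D$.** Take the parabolas $\Pi,\Pi'$ of (1), with $\mu,\nu$ small and $\mu\ne\pm\nu$. Label the quadrilateral 2345 so that $\Pi$ is close to the pair of lines 23, 45, and $\Pi'$ to the pair 52, 34. By choosing the signs of $\mu\pm\nu$, we can make $\Pi$ open through 52 or 34, and independently $\Pi'$ through 23 or 45.

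Put $q_1$ on $\Pi$, at distance 1 beyond the side 52, close to either of the lines 23 and 45. Then $\Pi$ opens through whichever of 12, 51, 34 we wish. This makes six choices in all. The arc of $\Pi'$ from $q_2$ to $q_5$ runs close to the side 52. It starts in the triangle along 12 and then crosses the spike at $q_1$. Put $q_6$ on this arc, so that $E_6=\Pi$ and $E_1=\Pi'$.

If $q_6$ is in the spike, apply Lemma 5.1 with $m=n=1$. By Corollary 4.2, we obtain all three extensions of $\mathsf D$ with two tails. Shortening the tails gives every extension with $e>0$.

If $q_6$ tends to $q_2$, then $E_2$ tends to $\Pi$, and the lemma applies with $m=2$, $n=1$. The six choices give inequivalent spanning trees, since the index 1 always forms the short branch. So we obtain six different extensions of $\mathsf A$ with tails of lengths 2 and 1. Table 1 has exactly six of these: four with tails $N_+P$ and $N_-$, and two with tails $PN_+$ and $N_-$. Up to reflection, shortening them gives every extension with $e>0$.

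**Subtrees of $U_7$.** In the hexagon chamber, the intervals of $\ell$ inside the hyperbolas are nested or disjoint, by (1). By Lemma 3.2, their inclusions give the tree of the diagram. There are three cases.

*At most two legs, without branching.* Six generic points near a parabola give $\emptyset$ and $(a)$ for $a\le6$, by Lemma 5.1. The parabolas $y=x^2$ and $y=(x-y)^2$ meet three times at the origin and once at $(2,4)$. Let four points of the first tend to the origin, and two points of the second tend to $(2,4)$. Then two of the $E_i$ tend to the first parabola and four to the second. The lemma gives $(a)(b)$ for $a\le4$, $b\le2$.

*A branching leg.* Take a convex quadrilateral $Oq_3q_4q_5$ and three conics of its pencil. Choose $a\ge0$ of them just beyond one parabola, $b\ge0$ just beyond the other, and the remaining $3-a-b$ to be ellipses. Their tangents at $O$ are distinct supporting lines of the quadrilateral. Replace $O$ by a small triangle $q_6q_1q_2$ with sides parallel to these tangents, placed so that the hexagon is convex.

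As the triangle shrinks, $E_6,E_1,E_2$ tend to the chosen conics. The other three conics tend to pairs of lines through $O$. Their cones tend to the angles $q_3Oq_5$, $q_3Oq_4$ and $q_4Oq_5$, so they form a leg $[1,1]$.

If the first parabola opens through $q_4q_5$, its axis points into the angle $q_4Oq_5$. If it opens through the opposite side, its axis direction lies outside all three intervals. The second parabola behaves in the same way for $q_3q_4$, and the choices are independent. So each of two tails, of lengths $a$ and $b$ with $a+b\le3$, can be attached either to its own tip of $[1,1]$ or to $J$. This gives all fourteen subtrees with a branching leg.

*Three legs, without branching.* Take an equilateral triangle, a point $z$ between one side and the circumcircle, and the two rotated copies of $z$. This is a generic convex hexagon. When $z$ is near the circle, all six conics are ellipses. When $z$ is near an interior point of the side other than its midpoint, each conic is near a pair of crossing lines and so is a hyperbola. By symmetry, the tree is then $(2)(2)(2)$.

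Move $z$ along a segment towards the circle. Two nested intervals cannot vanish together, since the conics do not meet on $\ell$. So the first change of type shrinks the three loops and gives $(1)(1)(1)$. Perturb the path of sextuples so that the loops shrink one at a time. This also gives $(2)(2)(1)$ and $(2)(1)(1)$.

### 5.2. Imaginary nodes

Let $c=2$. By Proposition 3.1 and a Möbius transformation, any general choice of four points, a circle $\ell$ and a point $\omega\in\ell$ comes from a quintic. It therefore suffices to produce each curve $K'$ of Section 4.3. Represent the $E_i$ by the side lines and circumcircle of a scalene triangle.

- Small circles near a vertex, not surrounding it, give the paths with at most three edges.
- A slightly enlarged incircle gives the star.
- Take an angle of the triangle with sides $a<b$, inscribe a circle touching its arms at distance $t$ from the vertex, and enlarge it very slightly. For $t$ just below $b$ we get the path with four edges. For $t$ just above $b$ we get the star with a lengthened ray.
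- A circle surrounding the triangle gives the trefoil. It has an isolated point or a loop according as the circle misses or crosses the circumcircle.
- A circle surrounding exactly two vertices gives the figure-eight shadow.

For $c=4$, take a nodal rational cubic and a general pair of conjugate lines through a real point. Smooth one conjugate pair of intersections by Theorem 2.2. The real part is that of the cubic, with an extra isolated point in any chosen face. This gives the three types with $e>0$.

Next, take a cubic with a loop and a small general circle centred at a smooth point of it. Smoothing one of the two real intersections adds a loop there, on either chosen side. This gives the three types with $e=0$.

For $c=6$, apply Proposition 3.1 to three general conjugate pairs. This completes the proof of Theorem 1.2. ∎
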